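\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Reduced divisors and the Klee--Samper conjecture]{Matroid systems, reduced divisors, pure order ideals,\\ and the Klee--Samper conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B35, 05E40, 05E45, 13D40, 13F55}
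\keywords{System reliability, reduced divisors, matroid $h$-vectors, pure $O$-sequences.}

\begin{abstract}
The reduced divisors of a graph form a pure order ideal that encodes its reliability polynomial. Stanley's conjecture predicts such an order ideal for every matroid. Klee and Samper proposed a stronger conjecture, which reduces Stanley's conjecture in each rank to finitely many matroids. We disprove their conjecture with an explicit matroid of corank twelve, over any field with at least three elements. For large projective geometries it fails for every choice of basis and ordering. In the other direction, we prove that every matroid has a series extension that satisfies Stanley's conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The all-terminal reliability of a network can be computed from the syzygies of a monomial ideal, from acyclic orientations, or from reduced divisors. The relations among these descriptions are developed by Mohammadi \cite{Moh} and Mohammadi--Shokrieh \cite{MS}. The description by syzygies is available for every matroid \cite{NPS}. Whether reduced divisors also have a counterpart for every matroid is the content of a conjecture made by Stanley in 1977 \cite{Sta}.

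Our main result is that the inductive program of Klee and Samper \cite{KS} for proving this conjecture cannot be carried out. We also construct the predicted objects for any matroid whose components have been made sufficiently and unevenly redundant. We do not settle Stanley's conjecture itself; \S\ref{sec:dual} says what remains.

\subsection{Matroid systems}
Let $M$ be a matroid of rank $r$ on a set $E$ of components, which fail independently with probability $t$. The system works when the failed components form an independent set. Its reliability is
\begin{equation}\label{eq:rel}
\sum_{F\text{ independent}}t^{|F|}(1-t)^{|E|-|F|}=(1-t)^{|E|-r}\,h_M(t),
\end{equation}
and this identity defines the \emph{$h$-polynomial} $h_M$. For the bond matroid of a connected graph we recover all-terminal reliability; see \cite{Col}.

An \emph{order ideal} is a finite nonempty set $\Oc\subset\NN^n$ that is closed downward in the componentwise order. The \emph{degree} of $z\in\NN^n$ is $|z|=\sum z_i$, and the \emph{enumerator} of $\Oc$ is $\sum_{z\in\Oc}t^{|z|}$. We call $\Oc$ \emph{pure} if all its maximal elements have the same degree. Stanley conjectured that every $h_M$ is the enumerator of a pure order ideal.

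Merino \cite{Mer} proved this for bond matroids. His order ideal amounts to the set of $s$-reduced divisors, with the coefficient at $s$ omitted. Other known cases include cotransversal matroids \cite{Oh}, paving matroids \cite{MNRV}, matroids of rank three or corank two \cite{DKK,HSZ}, and the generic and small-type matroids of \cite{CKV}.

\subsection{Order ideals relative to a basis}
Fix a basis $B$ of $M$. For an independent set $I\subseteq E\setminus B$, let $\Gamma_I=(M/I)|B$. Klee and Samper showed that
\[
h_M(t)=\sum_I t^{|I|}h_{\Gamma_I}(t),
\]
and they conjectured that this sum is the decomposition of a pure order ideal according to supports \cite[\S3]{KS}. Their conjecture asks for a rule that assigns a pure order ideal $\Fc(M,B,<)\subset\NN^{E\setminus B}$ to each matroid $M$, basis $B$ and ordering $<$ of $E\setminus B$, with the following properties.
\begin{itemize}
\item[(a)] The support of every element of $\Fc(M,B,<)$ is independent. For each independent $I\subseteq E\setminus B$, the elements with support $I$ have enumerator $t^{|I|}h_{\Gamma_I}(t)$.
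\item[(b)] For each such $I$ we have $\Fc(M|(B\cup I),B,<)\subseteq\Fc(M,B,<)$.
\item[(c)] The rule respects isomorphisms of triples $(M,B,<)$.
\end{itemize}
They proved that in rank $r$ it suffices to treat matroids with at most $2r$ elements. They also verified their conjecture for $r\le4$, and so obtained Stanley's conjecture in rank four.

\begin{Theorem}\label{intro:thm1}
The Klee--Samper conjecture is false, even with condition {\rm(c)} removed. Over every field with at least three elements, there is a representable matroid $M$ of rank $691$ on $703$ elements, with a basis $B$, such that no choice of pure order ideals for $M$ and its restrictions $M|(B\cup I)$ satisfies {\rm(a)} and {\rm(b)}.
\end{Theorem}

One might hope to save the method by choosing a favorable basis for each matroid. This is also impossible.

\begin{Corollary}\label{intro:cor}
Let $k$ be a finite field with at least three elements, and let $r\ge691$. The conclusion of Theorem~\ref{intro:thm1} holds for the projective geometry of rank $r$ over $k$ and every one of its bases.
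\end{Corollary}

The proof uses no computer calculation. The block sizes were chosen to keep certain ranges of degrees apart, and we have not tried to minimize them.

\begin{Example}\label{exam:theta}
Let $M$ be the cycle matroid of the graph formed by three paths with common ends, of lengths $p+1$, $q$ and $p+1$. Let $B$ omit one edge $e_1$ of the first path and one edge $e_2$ of the third. After subtracting $1$ from each nonzero coordinate, the elements with support $\{e_i\}$ must form the interval $\{0,\dots,p+q-1\}$. For the support $\{e_1,e_2\}$ we can take the square with side $p+q$ and remove its top $q\times q$ corner.

Our counterexample contains two such staircases, with $(p,q)=(49,1)$ and $(41,10)$. The first has the smaller square, and the second has the deeper notch. A counting argument forces that square and that notch onto the same two coordinates. We then show that purity rules this out.
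\end{Example}

\subsection{Systems with redundant components}
Given positive integers $a_e$, replace each component $e$ by $a_e$ copies, and regard $e$ as failed when all its copies fail. The matroid $M_a$ of the new system is the series extension of $M$ in which $e$ becomes $a_e$ elements. We call the weights \emph{superincreasing} if $E$ has an ordering such that $a_e\ge\sum_{f<e}a_f$ for all $e$.

\begin{Theorem}\label{intro:thm2}
For every matroid $M$ and all superincreasing weights $a$, the matroid $M_a$ satisfies Stanley's conjecture.
\end{Theorem}

No assumption is made on $M$, and the order ideal is given by an explicit recursion. Constantinescu, Kahle and Varbaro \cite{CKV} also regard the sizes of classes as weights and assemble pure order ideals from smaller ones. They allow arbitrary weights on special matroids, whereas we allow arbitrary matroids with special weights.

\section{Reliability polynomials and order ideals}\label{sec:prelim}

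We refer to \cite{Oxl} for matroid terminology. We write $[n]=1+t+\dots+t^{n-1}$ and $[0,n)=\{0,\dots,n-1\}$. A \emph{box} with \emph{sides} $d_1,\dots,d_n$ is the order ideal $\prod_i[0,d_i)$.

It is convenient to work with dual matroids. Let $N$ be a matroid of rank $c$ with positive integer weights $a$, and let $H_N$ be the $h$-polynomial of $(N^*)_a$. By \eqref{eq:rel}, $(1-t)^cH_N(t)$ is the probability that the elements with a surviving copy span $N$. Hence $H_N$ is multiplicative over direct sums and is unchanged by deleting loops.

Let $P$ be a parallel class of nonloops of $N$, of total weight $a(P)$. Conditioning on whether some copy of an element of $P$ survives gives
\begin{equation}\label{eq:delcon}
H_N=[a(P)]\,H_{N/P}+t^{a(P)}H_{N\setminus P},
\end{equation}
where the second term is omitted if $N\setminus P$ has rank less than $c$. A matroid consisting of one parallel class of weight $n$ therefore gives $[n]$. A matroid of rank two with three parallel classes, of weights $p,q,p$, gives
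\begin{equation}\label{eq:theta}
\theta_{p,q}=[p][p+q]+t^p[p][q]=[p+q]^2-t^{2p}[q]^2.
\end{equation}
This polynomial has degree $2p+q-2$ and leading coefficient $2$.

\begin{Remark}\label{rem:rows}
Suppose that $M$ is represented by vectors in $k^B$, with $B$ the standard basis. Then $\Gamma_I$ is represented by the images of the standard basis in $k^B/\operatorname{span}(I)$. Its dual is the column matroid $N$ of any matrix with row space $\operatorname{span}(I)$. Thus $h_{\Gamma_I}=H_N$, with all weights equal to $1$. In particular, if $\operatorname{span}(I)$ has a basis of vectors with disjoint supports of sizes $d_1,\dots,d_n$, then $h_{\Gamma_I}=[d_1]\cdots[d_n]$.
\end{Remark}

We isolate the part of the Klee--Samper conjecture that we will contradict.

\begin{Definition}\label{def:family}
A \emph{compatible family} for $(M,B)$ consists of an order ideal $\Oc_I\subset\NN^I$ for each independent set $I\subseteq E\setminus B$, such that
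\begin{itemize}
\item[(1)] $\Oc_I$ is pure and has enumerator $h_{\Gamma_I}$;
\item[(2)] if $I'\subseteq I$ and $z\in\Oc_I$, then the restriction of $z$ to $I'$ lies in $\Oc_{I'}$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:KS}
If pure order ideals for $M$ and its restrictions $M|(B\cup I)$ satisfy {\rm(a)} and {\rm(b)}, then $(M,B)$ has a compatible family.
\end{Lemma}

\begin{proof}
Form $\Oc_I$ from the elements of $\Fc(M,B,<)$ with support $I$ by subtracting $1$ from each coordinate in $I$. It has the required enumerator by (a). Since $\Fc(M,B,<)$ is closed downward, $\Oc_I$ is an order ideal and (2) holds.

The matroid $\Gamma_I$ is the same for $M$ and for $M|(B\cup I)$. By (a) and (b), the order ideals of these two matroids therefore have the same elements with support $I$. The order ideal of $M|(B\cup I)$ is pure and lies in $\NN^I$, where anything above an element with full support also has full support. Hence $\Oc_I$ is pure.
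\end{proof}

\begin{Lemma}\label{lem:box}
A pure order ideal in $\NN^n$ with enumerator $[d_1]\cdots[d_n]$ is a box whose sides are $d_1,\dots,d_n$ in some order.
\end{Lemma}

\begin{proof}
The leading coefficient is $1$, so there is a single maximal element and the order ideal is a box. The polynomial $\prod_i(1-t^{d_i})$ determines the multiset of sides: its lowest nonconstant term gives the smallest side, and we can divide by the corresponding factor and repeat.
\end{proof}

\section{Complementary monomial ideals}\label{sec:ideals}

An order ideal inside a box can be viewed from the top corner of the box. This is a form of Alexander duality; see \cite[Ch.~5]{MiS}. It replaces an order ideal with few maximal elements by a monomial ideal with few generators.

\begin{Notation}
For a monomial ideal $\af$ in the variables $u_1,\dots,u_n$, put
\[
K(\af)=(1-t)^n\sum_{\text{monomials }m\in\af}t^{\deg m}.
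\]
For a set $S$ of variables, let $\af_S$ be the ideal of the same ring obtained by setting the variables of $S$ equal to $1$ in the generators of $\af$. We write $\af_x$ for $\af_{\{x\}}$. Finally, put $\kappa_q=2t^q-t^{2q}$, so that $\kappa_0=1$.
\end{Notation}

We use three elementary facts.
\begin{itemize}
\item[(K1)] By inclusion--exclusion, $K(\af)=\sum_U(-1)^{|U|-1}t^{\deg\operatorname{lcm}U}$, where $U$ runs over the nonempty sets of generators. So the degree of $K(\af)$ is at most the degree of the least common multiple of all generators.
\item[(K2)] $K(\af+\bfr)=K(\af)+K(\bfr)-K(\af\cap\bfr)$.
\item[(K3)] If $\bfr\subseteq\af$ agree in degrees less than $j$, then $K(\af)-K(\bfr)=\nu t^j+O(t^{j+1})$, where $\nu$ is the number of monomials of degree $j$ in $\af\setminus\bfr$.
\end{itemize}

Let $\Oc$ be an order ideal contained in a box with sides $d_1,\dots,d_n$. Its \emph{complementary ideal} is generated by the monomials $\prod_iu_i^{d_i-1-z_i}$, where $z$ runs over the maximal elements of $\Oc$.

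\begin{Lemma}\label{lem:dual}
Let $h$ be the enumerator of $\Oc$, and let $\af$ be its complementary ideal. Write $d(S)=\sum_{u_i\in S}d_i$. Then
\begin{equation}\label{eq:dual}
(1-t)^n\,t^{\sum_i(d_i-1)}\,h(1/t)=\sum_S(-1)^{|S|}t^{d(S)}K(\af_S),
\end{equation}
where $S$ runs over all sets of variables.
\end{Lemma}

\begin{proof}
The map $z\mapsto\prod_iu_i^{d_i-1-z_i}$ is a bijection from $\Oc$ to the set of monomials of $\af$ divisible by no $u_i^{d_i}$. Every generator of $\af$ has exponent less than $d_i$ in $u_i$. Hence the monomials of $\af$ divisible by $\prod_{u_i\in S}u_i^{d_i}$ are exactly the products of this monomial with the monomials of $\af_S$. Now apply inclusion--exclusion.
\end{proof}

In our applications the left side of \eqref{eq:dual} factors. A factor $[d]$ of $h$, matched with a side $d$, contributes $1-t^d$. By \eqref{eq:theta}, a factor $\theta_{p,q}$, matched with two sides $d=p+q$, contributes
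\begin{equation}\label{eq:thetadual}
(1-t^d)^2-(1-t^q)^2=\kappa_q-2t^d+t^{2d}.
\end{equation}

\begin{Lemma}\label{lem:lowest}
Let $\af$ be generated by $\mu$ monomials of degree $b+\varepsilon$, where $0\le\varepsilon<b$. Suppose that two distinct variables $x,y$ satisfy
\[
K(\af_x)+K(\af_y)=\mu t^\varepsilon+O(t^{\varepsilon+1}).
\]
Then every generator has exponent exactly $b$ in $x$ or in $y$.
\end{Lemma}

\begin{proof}
By (K3) with $\bfr=0$, the lowest coefficients of $K(\af_x)$ and $K(\af_y)$ are positive, so they cannot cancel. Thus neither ideal has a monomial of degree less than $\varepsilon$, and their numbers of monomials of degree $\varepsilon$ add up to $\mu$. Each such monomial comes from a generator of $\af$ with exponent $b$ in the variable that was set to $1$. No generator has exponent $b$ in both variables, since $2b>b+\varepsilon$. So all $\mu$ generators occur.
\end{proof}

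The next proposition is the obstruction behind Theorem~\ref{intro:thm1}.

\begin{Proposition}\label{prop:four}
No ideal $\af$ generated by four monomials of degree $11$ in the variables $x,y,u,v$ has all of the following properties:
\begin{itemize}
\item[(A)] $K(\af)=\kappa_1\kappa_{10}=4t^{11}-2t^{12}-2t^{21}+t^{22}$;
\item[(B)] $K(\af_x)+K(\af_y)+tK(\af_u)+tK(\af_v)=4t^2-2t^3+4t^{10}-2t^{20}$;
\item[(C)] every generator is divisible by $x^9$ or by $y^9$.
\end{itemize}
\end{Proposition}

\begin{proof}
Suppose that $\af$ exists. By (C), the ideals $\af_u$ and $\af_v$ have no monomials of degree less than $9$. So (B) gives
\begin{equation}\label{eq:low}
K(\af_x)+K(\af_y)=4t^2-2t^3+O(t^{10}).
\end{equation}
By Lemma~\ref{lem:lowest}, with $b=9$ and $\varepsilon=2$, we can write
\[
\af=x^9\langle F\rangle+y^9\langle G\rangle.
\]
Here $F$ is a set of quadratic monomials in $y,u,v$, and $G$ is a set of quadratic monomials in $x,u,v$.

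In degrees at most $8$, the ideal $\af_x$ agrees with $\langle F\rangle$ and $\af_y$ agrees with $\langle G\rangle$. By (K1), both $K(\langle F\rangle)$ and $K(\langle G\rangle)$ have degree at most $6$. Hence \eqref{eq:low} yields the exact identity $K(\langle F\rangle)+K(\langle G\rangle)=4t^2-2t^3$. Now (K2) and (A) give
\[
K\bigl(x^9\langle F\rangle\cap y^9\langle G\rangle\bigr)=t^9(4t^2-2t^3)-K(\af)=2t^{21}-t^{22}.
\]
So $F$ and $G$ are nonempty, and every monomial in this intersection has degree at least $21$. Therefore
\begin{equation}\label{eq:gcd}
\deg\gcd(x^9f,\,y^9g)\le1\qquad\text{for all }f\in F,\ g\in G.
\end{equation}
In particular $y^2\notin F$, $x^2\notin G$ and $F\cap G=\emptyset$. Also, it cannot happen both that $y$ divides a member of $F$ and that $x$ divides a member of $G$. The hypotheses are symmetric in $x$ and $y$, so we may assume that $x$ divides no member of $G$.

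We now bound the coefficient of $t^{10}$ in each term on the left of (B), using (K3).
\begin{itemize}
\item The ideal $\af_x=\langle F\rangle+y^9\langle G\rangle$ agrees with $\langle F\rangle$ in degrees at most $10$. It contributes $0$.
\item The ideal $\af_y$ agrees with $\langle G\rangle$ in degrees at most $9$. Its additional monomials of degree $10$ come from members of $F$ divisible by $y$. It contributes at most $|F\cap\{yu,yv\}|$.
\item The term $tK(\af_u)$ contributes the number of monomials of degree $9$ in $\af_u$. Since $F\cap G=\emptyset$, this is $1$ if $u^2\in F\cup G$ and $0$ otherwise. The same holds for $v$.
\end{itemize}
The total is $4$, and $|F|+|G|=4$. Thus $F\cup G=\{yu,yv,u^2,v^2\}$ with $yu,yv\in F$. Since $G$ is nonempty, it contains $u^2$ or $v^2$, say $u^2$. Then $\gcd(x^9yu,\,y^9u^2)=yu$, which contradicts \eqref{eq:gcd}.
\end{proof}

\begin{Remark}
Condition (C) is essential. The product $\langle x,y\rangle\langle u^{10},v^{10}\rangle$ satisfies (A) and (B), and so does $\langle x^9u^2,\,x^9yu,\,xv^{10},\,yv^{10}\rangle$. In the language of Example~\ref{exam:theta}, the second ideal shows that the two staircases can share one coordinate. The proposition says that they cannot share both.
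\end{Remark}

\section{Pure order ideals of matroid systems}\label{sec:main}

\subsection{The counterexample}\label{sec:counter}
Let $k$ be a field with at least three elements, and choose a subset $\Lambda\subseteq k$ of size three. Let $B$ be the disjoint union of eight blocks with the following sizes:
\[
\begin{array}{c|cccccccc}
\text{block}&P_0&P_1&P_2&Q_0&Q_1&Q_2&R_1&R_2\\\hline
\text{size}&1&49&49&10&41&41&250&250
\end{array}
\]
Thus $|B|=691$. For $i=1,2$, let $\alpha_i,\beta_i,\gamma_i\in k^B$ be the indicator vectors of $P_0\cup P_i$, $Q_0\cup Q_i$ and $R_i$. For fixed $i$, their supports are disjoint and have sizes $50$, $51$ and $250$. The six vectors $\alpha_i,\beta_i,\gamma_i$ are linearly independent. Put
\[
V_i=\{\gamma_i+\lambda\alpha_i+\eta\beta_i:\ \lambda\in\Lambda,\ \eta\in\{0,1\}\}.
\]
Let $M$ be the matroid represented by the standard basis of $k^B$ together with the twelve vectors of $V_1\cup V_2$.

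\begin{Theorem}\label{thm:counter}
The pair $(M,B)$ has no compatible family.
\end{Theorem}

\begin{proof}
Suppose that $(\Oc_I)$ is a compatible family. We examine independent sets of sizes two, three, four and six, computing their enumerators by Remark~\ref{rem:rows}.

\smallskip
\textbf{Step 1: pairs.}
Fix $i$. Call two distinct vectors of $V_i$ an \emph{$\alpha$-pair} if they have the same $\eta$, and a \emph{$\beta$-pair} if they have the same $\lambda$.

An $\alpha$-pair spans the same space as $\alpha_i$ and $\gamma_i+\eta\beta_i$. By Lemma~\ref{lem:box}, its order ideal is a box with one side $50$ and one side at least $250$. A $\beta$-pair spans the same space as $\beta_i$ and $\gamma_i+\lambda\alpha_i$. Its order ideal is a box with one side $51$, and its other side is $250$ if $\lambda=0$ and $300$ otherwise. In both cases, call the vector carrying the smaller side the \emph{short} member of the pair.

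Among the three vectors with a given $\eta$, at most one is short in no $\alpha$-pair. So at least four vectors of $V_i$ are short in some $\alpha$-pair. The three $\beta$-pairs are disjoint, so three vectors are short in a $\beta$-pair. Since $4+3>6$, some $w_i\in V_i$ is short both in an $\alpha$-pair $\{w_i,w_i^\alpha\}$ and in a $\beta$-pair $\{w_i,w_i^\beta\}$. Let $\lambda_i$ be the coefficient of $\alpha_i$ in $w_i$.

\smallskip
\textbf{Step 2: triples.}
The set $T_i=\{w_i,w_i^\alpha,w_i^\beta\}$ is a basis of the span of $\alpha_i,\beta_i,\gamma_i$. By Lemma~\ref{lem:box}, $\Oc_{T_i}$ is a box with sides $50$, $51$ and $250$ in some order. Restricting to the $\alpha$-pair shows that the side at $w_i$ is at most $50$, and hence equal to $50$.

\smallskip
\textbf{Step 3: the two $\beta$-pairs together.}
Let $I=\{w_1,w_1^\beta,w_2,w_2^\beta\}$. We claim that
\begin{equation}\label{eq:notch}
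z_{w_1}\le40\quad\text{or}\quad z_{w_2}\le40\qquad\text{for every }z\in\Oc_I.
\end{equation}

By restriction to the two $\beta$-pairs, $\Oc_I$ lies in the product of their boxes. This box has side $51$ at $w_1$ and $w_2$, and side $n_i=|\operatorname{supp}(\gamma_i+\lambda_i\alpha_i)|$ at $w_i^\beta$.

The span of $I$ is the sum of $\operatorname{span}(\beta_1,\beta_2)$ and $\operatorname{span}(\gamma_1+\lambda_1\alpha_1,\,\gamma_2+\lambda_2\alpha_2)$, and these two spaces have disjoint supports. Put $\varepsilon=0$ if $\lambda_1\lambda_2=0$, and $\varepsilon=1$ otherwise. Then
\[
h_{\Gamma_I}=
\begin{cases}
\theta_{41,10}\,[n_1][n_2]&\text{if }\varepsilon=0,\\
\theta_{41,10}\,\theta_{299,1}&\text{if }\varepsilon=1,
\end{cases}
\]
and in the second case $n_1=n_2=300$. Since $\Oc_I$ is pure, its complementary ideal $\bfr$ is generated by $2^{1+\varepsilon}$ monomials of degree $10+\varepsilon$. Lemma~\ref{lem:dual} and \eqref{eq:thetadual} give
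\[
\sum_S(-1)^{|S|}t^{d(S)}K(\bfr_S)=\bigl(\kappa_{10}-2t^{51}+t^{102}\bigr)\bigl(\kappa_\varepsilon+O(t^{250})\bigr).
\]

Let $x,y$ be the variables of $w_1,w_2$. By (K1), each $K(\bfr_S)$ has degree at most $44$. So the terms with $S=\{x\}$ and $S=\{y\}$ lie in degrees $51$ to $95$, and no other term meets this range. Comparing these degrees, we find
\[
K(\bfr_x)+K(\bfr_y)=2\kappa_\varepsilon=2^{1+\varepsilon}t^\varepsilon+O(t^{\varepsilon+1}).
\]
By Lemma~\ref{lem:lowest}, every generator of $\bfr$ has exponent $10$ in $x$ or in $y$. Thus every maximal element $z$ of $\Oc_I$ has $z_{w_1}=40$ or $z_{w_2}=40$, which proves \eqref{eq:notch}.

\smallskip
\textbf{Step 4: the two triples together.}
The set $J=T_1\cup T_2$ is a basis of the span of all $\alpha_i,\beta_i,\gamma_i$, so
\[
h_{\Gamma_J}=\theta_{49,1}\,\theta_{41,10}\,[250]^2.
\]
This polynomial has degree $685$ and leading coefficient $4$. By Step~2, $\Oc_J$ lies in the box $\Oc_{T_1}\times\Oc_{T_2}$, whose top element has degree $696$. Hence its complementary ideal $\af$ is generated by four monomials of degree $11$.

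The variables $x,y$ of $w_1,w_2$ correspond to the sides $50$. Let $u,v$ be the variables of the sides $51$, and $u',v'$ those of the sides $250$. Lemma~\ref{lem:dual} now reads
\[
\sum_S(-1)^{|S|}t^{d(S)}K(\af_S)=\bigl(\kappa_1-2t^{50}+t^{100}\bigr)\bigl(\kappa_{10}-2t^{51}+t^{102}\bigr)\bigl(1-t^{250}\bigr)^2.
\]
Again each $K(\af_S)$ has degree at most $44$, so the terms on the left fall into disjoint ranges:
\[
\begin{array}{l|l}
S&\text{degrees}\\\hline
\emptyset&0\text{ to }44\\
\text{one of }x,y,u,v&50\text{ to }95\\
\text{two or more of }x,y,u,v\text{ only}&100\text{ to }246\\
\{u'\}\text{ or }\{v'\}&250\text{ to }294\\
\text{any other set}&300\text{ or more}
\end{array}
\]

The fourth range gives $K(\af_{u'})+K(\af_{v'})=2\kappa_1\kappa_{10}$, whose lowest term has degree $11$. By (K3), neither $\af_{u'}$ nor $\af_{v'}$ contains a monomial of smaller degree. So no generator of $\af$ involves $u'$ or $v'$.

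The first range gives condition (A) of Proposition~\ref{prop:four}. The second gives
\[
K(\af_x)+K(\af_y)+tK(\af_u)+tK(\af_v)=2\kappa_{10}+2t\kappa_1,
\]
which is condition (B). Finally $I\subset J$, so every element of $\Oc_J$ satisfies \eqref{eq:notch}. The generator of $\af$ associated with a maximal element $z$ has exponents $49-z_{w_1}$ in $x$ and $49-z_{w_2}$ in $y$, and one of these is at least $9$. This is condition (C), and we have contradicted Proposition~\ref{prop:four}.
\end{proof}

Theorem~\ref{intro:thm1} follows from Theorem~\ref{thm:counter} and Lemma~\ref{lem:KS}.

\begin{proof}[Proof of Corollary~\ref{intro:cor}]
Choose coordinates in which the given basis is the standard basis of $k^r$. The twelve vectors of $V_1\cup V_2$, padded with zeros, give twelve distinct points outside this basis. The padding only adds loops to the column matroids of Remark~\ref{rem:rows}, so it does not change $h_{\Gamma_I}$ for $I\subseteq V_1\cup V_2$. A compatible family for the projective geometry would therefore restrict to one for $(M,B)$.
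\end{proof}

\subsection{Superincreasing weights}\label{sec:super}
Fix an ordered set $E$ and positive integers with $a_e\ge\sum_{f<e}a_f$. All matroids in this subsection have ground sets contained in $E$ and carry these weights. Let $A(N)$ be the total weight of the nonloops of $N$.

Recall that a matroid $Q$ is a \emph{quotient} of a matroid $N$ on the same ground set if every flat of $Q$ is a flat of $N$. We need the following standard facts \cite[\S7.3]{Oxl}. Loops of $N$ are loops of $Q$. For each element $g$, the matroid $Q/g$ is a quotient of $N/g$. A quotient of the same rank as $N$ equals $N$. Finally, $N/P$ is a quotient of $N\setminus P$ for every set $P$.

\begin{Definition}\label{def:red}
For a matroid $N$ of rank $c$, define $\Oc(N)\subset\NN^c$ recursively. If $c=0$, it is the single point of $\NN^0$. Otherwise, let $g$ be the largest nonloop of $N$, let $P$ be its parallel class, and put
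\[
\Oc(N)=\bigl([0,a(P))\times\Oc(N/P)\bigr)\ \cup\ \bigl((a(P),0,\dots,0)+\Oc(N\setminus P)\bigr).
\]
The second part is omitted if $N\setminus P$ has rank less than $c$.
\end{Definition}

The two parts are disjoint, so $\Oc(N)$ has enumerator $H_N$ by \eqref{eq:delcon}. Loops play no role in the definition, and hence $\Oc(N/P)=\Oc(N/g)$. In particular, the slice of $\Oc(N)$ with first coordinate $0$ is $\Oc(N/g)$, and
\begin{equation}\label{eq:slab}
[0,a_g)\times\Oc(N/g)\subseteq\Oc(N).
\end{equation}

\begin{Theorem}\label{thm:super}
Let $N$ have rank $c$.
\begin{itemize}
\item[(i)] $\Oc(N)$ is a pure order ideal whose maximal elements have degree $A(N)-c$.
\item[(ii)] If $Q$ is a quotient of $N$ of rank $c-1$, then $\Oc(N)\subseteq[0,A(N))\times\Oc(Q)$.
\end{itemize}
\end{Theorem}

\begin{proof}
We use induction on $c$ and, for fixed $c$, on the number of elements. The case $c=0$ is trivial, and for $c=1$ we have $\Oc(N)=[0,A(N))$. Let $c\ge2$, with $g$ and $P$ as in Definition~\ref{def:red}.

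(i) By induction, the first part of $\Oc(N)$ is an order ideal. Suppose that the second part is present, so that $\Oc(N\setminus P)$ is an order ideal as well. Let $f$ be the largest nonloop of $N\setminus P$, and put $N'=(N\setminus P)/f$. The slice of $\Oc(N\setminus P)$ with first coordinate $0$ is $\Oc(N')$. So $\Oc(N)$ is closed downward provided that
\[
\Oc(N')\subseteq\Oc(N/P).
\]
The matroid $N'$ has rank $c-1$, and $(N/P)/f$ is a quotient of it of rank $c-2$. All nonloops of $N'$ are smaller than $f$, so $A(N')\le a_f$. Moreover, $f$ is the largest nonloop of $N/P$. By (ii) in rank $c-1$ and \eqref{eq:slab},
\[
\Oc(N')\subseteq[0,a_f)\times\Oc((N/P)/f)\subseteq\Oc(N/P),
\]
as required.

For purity, note that $A(N/P)=A(N\setminus P)=A(N)-a(P)$. By induction, every element of either part lies below an element of the same part of degree $A(N)-c$.

(ii) By (i), we have $\Oc(N)\subseteq[0,A(N))\times\Oc(N/g)$. It remains to show that $\Oc(N/g)\subseteq\Oc(Q)$.

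If $g$ is a loop of $Q$, then $Q/g$ is a quotient of $N/g$ of the same rank. Hence $Q/g=N/g$ and $\Oc(Q)=\Oc(N/g)$.

Otherwise, $g$ is the largest nonloop of $Q$, and $Q/g$ is a quotient of $N/g$ of rank $c-2$. Since $A(N/g)\le a_g$, statement (ii) in rank $c-1$ and \eqref{eq:slab} give
\[
\Oc(N/g)\subseteq[0,a_g)\times\Oc(Q/g)\subseteq\Oc(Q).\qedhere
\]
\end{proof}

Taking $N=M^*$ proves Theorem~\ref{intro:thm2}.

\begin{Example}
Let $M=U_{2,4}$, with weights $1,1,2,4$. The maximal elements of $\Oc(M^*)$ are $(3,3)$, $(5,1)$ and $(6,0)$. Its enumerator is
\[
[4]^2+t^4[2]^2+t^6=1+2t+3t^2+4t^3+4t^4+4t^5+3t^6,
\]
and the reliability of the system is $(1-t)^2$ times this polynomial.
\end{Example}

\subsection{The dual systems of networks}\label{sec:dual}
Reduced divisors settle Stanley's conjecture for the bond matroid of a graph. Theorem~\ref{intro:thm2} gives a result for the dual matroid, since series extensions of a cycle matroid correspond to subdivisions of edges.

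\begin{Corollary}
Let $G$ be any graph. If its edges are replaced by paths of lengths $1,1,2,4,8,\dots$, in any order, then the cycle matroid of the resulting graph satisfies Stanley's conjecture.
\end{Corollary}

\begin{Remark}
The proof of Theorem~\ref{thm:counter} uses both the decomposition by supports and the purity of the order ideals of restrictions. Stanley's conjecture requires neither, so the theorem does not refute it. Also, our example is not a graphic matroid: the three vectors of $V_1$ with $\eta=0$ lead to a $U_{2,4}$ minor. We therefore leave open whether the Klee--Samper conjecture holds for graphic or binary matroids. Any construction of pure order ideals for all matroids must, however, give up (a) or (b).
\end{Remark}

\end{document}
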